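\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\veps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clu}{\mathcal{U}}

\title{A Short Proof of the Large Deviation Principle\\ for Reinforced Chains on Finite Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a stochastic matrix with positive entries, and let $\{X_n\}$ be the reinforced chain in which $X_n$ is drawn from $L^nA$, where $L^n$ is the empirical measure of $X_0,\ldots,X_{n-1}$. Budhiraja and Waterbury showed that $\{L^n\}$ obeys a large deviation principle whose rate function is the value of a discounted control problem. We give a short, self-contained proof of their theorem. Both bounds are read off from one relative entropy identity: the upper bound by applying it to a conditioned law, and the lower bound by applying it to a product law. The only tools are Jensen's inequality and a variance estimate for independent summands.
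\end{abstract}

\section{Introduction}

A reinforced chain draws its next state from a law that depends on how often each state has been seen so far. Such chains appear as urn schemes, in the simulation of quasi-stationary distributions \cite{AFP}, and as the step sequences of random walks with memory. In the model considered here, one picks a past state uniformly at random and moves from it according to a positive stochastic matrix $A$. For the ordinary Markov chain with matrix $A$, large deviations of the empirical measure are governed by the Donsker--Varadhan rate function \cite{DV}. Budhiraja and Waterbury \cite{BW} found that for the reinforced chain the rate function is instead the value of an infinite horizon discounted control problem. The purpose of this note is to prove their theorem, in its full generality, by an elementary argument.

The proof in \cite{BW} starts from a stochastic control representation. Its upper bound requires tightness and identification of limits for time-reversed controlled processes, and its lower bound requires a near-optimal control to be perturbed, mollified and discretized. This method is extended to self-interacting Markov chains in \cite{BWZ}. A second route is due to Franchini \cite{Fr17}, who obtained a sample path large deviation principle for two-color urns from a change of measure, Mogulskii's theorem and Varadhan's lemma; see \cite{Fr25} for urns with more than two possible increments. That route also handles nonlinear reinforcement, but it rests on a large deviation principle in path space, together with continuity and approximation estimates for the likelihood ratio on that space. There are also results for particular matrices. Bertoin and Mallein \cite{BM} study repeat-or-resample sequences, building on \cite{BW}. For the elephant random walk, Gonz\'alez Rangel \cite{GR} treats dimension one through Laplace transform asymptotics and the G\"artner--Ellis theorem, and Fatras \cite{Fa} treats all dimensions by stitching trajectories together.

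Our argument uses no earlier large deviation theorem and no topology on paths or controls. Its main observation is that the cost $R(p\|mA)$ is \emph{jointly} convex in the control $p$ and the state $m$. Consequently, for any law of $(X_0,\ldots,X_{n-1})$, the relative entropy with respect to the reinforced chain is at least a deterministic function of the one-dimensional marginals. For product laws this inequality is an equality up to $O(\sqrt n)$. The function of the marginals is, after division by $n$, a Riemann sum for the discounted cost. These three facts give the two bounds, and the last of them also gives the compactness of level sets.

The ingredients are classical. Conditioning on the rare event and passing to marginals by convexity is Csisz\'ar's proof of the Sanov upper bound for independent samples \cite{Cs}; we observe that it survives linear reinforcement. Summing over the polynomially many values of $L^n$ comes from the method of types \cite[Section 2.1]{DZ}. The lower bound is the usual change of measure, with deterministic time-dependent controls as in \cite{BW}, and the decomposition of relative entropy into running costs is the starting point of the weak convergence method \cite{BD}.

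\subsection{Notation}

Let $\Delta^o\doteq\{1,\ldots,d\}$, and let $\clp\subset\RR^d$ be the simplex of probability measures on $\Delta^o$, written as row vectors. The point mass at $x$ is $\delta_x$. We write $\|\cdot\|$ for the $\ell^1$ norm and $|\cdot|_2$ for the Euclidean norm. The set of measurable maps from $\RR_+$ to $\clp$ is $\clu$. For probability measures $\nu\ll\mu$ on a finite set,
\[
R(\nu\|\mu)\doteq\sum_x\nu(x)\log\frac{\nu(x)}{\mu(x)}\ge 0,
\]
where terms with $\nu(x)=0$ vanish. We use the log-sum inequality
\[
\sum_i a_i\log\frac{a_i}{b_i}\ge\Big(\sum_i a_i\Big)\log\frac{\sum_i a_i}{\sum_i b_i},\qquad a_i,b_i\ge0,
\]
and its consequence that $R$ is jointly convex \cite[Theorems 2.7.1 and 2.7.2]{CT}.

\subsection{Description of the Model}

The following hypothesis, which is that of \cite{BW}, is in force throughout.

\begin{assumption}
$A$ is a $d\times d$ stochastic matrix with $\alpha\doteq\min_{x,y}A(x,y)>0$.
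\end{assumption}

Fix $x_0\in\Delta^o$. The reinforced chain starts at $X_0=x_0$ and satisfies, for $k\ge1$ and $y\in\Delta^o$,
\[
P(X_k=y\mid X_0,\ldots,X_{k-1})=(L^kA)(y),\qquad L^k\doteq\frac1k\sum_{i=0}^{k-1}\delta_{X_i}.
\]

\subsection{Statement of Results}

For $m\in\clp$, let $\clu(m)$ consist of those $\eta\in\clu$ for which the continuous solution of
\begin{equation}\label{eq:M}
M(t)=m-\int_0^t\eta(s)\,ds+\int_0^tM(s)\,ds,\qquad t\in\RR_+,
\end{equation}
stays in $\clp$. Define
\begin{equation}\label{eq:I}
I(m)\doteq\inf_{\eta\in\clu(m)}J(\eta),\qquad J(\eta)\doteq\int_0^\infty e^{-s}R\big(\eta(s)\,\|\,M(s)A\big)\,ds .
\end{equation}

\begin{theorem}[Budhiraja and Waterbury \cite{BW}]\label{thm:main}
The function $I:\clp\to\RR_+$ has compact sublevel sets. For every closed $F\subseteq\clp$ and every open $G\subseteq\clp$,
\[
\limsup_{n\to\infty}\frac1n\log P(L^{n+1}\in F)\le-\inf_{F}I,
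\qquad
\liminf_{n\to\infty}\frac1n\log P(L^{n+1}\in G)\ge-\inf_{G}I .
\]
\end{theorem}

\begin{proof}
Since $(n+1)/n\to1$, we may replace $L^{n+1}$ by $L^n$. The two bounds are then Theorems \ref{thm:upper} and \ref{thm:lower}. Finiteness of $I$ is part of Lemma \ref{lem:approx}, and the sublevel sets are treated in Section \ref{sec:level}.
\end{proof}

\subsection{Examples}

\begin{example}
(a) Let $\pi\in\clp$ be positive and $\theta\in[0,1)$. The matrix $A(x,y)=\theta 1_{\{x=y\}}+(1-\theta)\pi(y)$ gives the repeat-or-resample sequence. When $\theta=0$, Theorem \ref{thm:main} is Sanov's theorem on a finite alphabet.

(b) Let $\Delta^o$ label the $d=2\ell$ unit steps of $\mathbb Z^\ell$, and let $\theta\in(0,1)$. The matrix with diagonal entries $\theta$ and off-diagonal entries $(1-\theta)/(d-1)$ gives the steps of the elephant random walk.
\end{example}

\subsection{Organization}

Section \ref{sec:rep} contains the entropy identity and compares $I$ with a finite dimensional control problem. The upper and lower bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:level} deals with the sublevel sets.

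\section{A Relative Entropy Representation}\label{sec:rep}

For $p,m\in\clp$ put $c(p,m)\doteq R(p\|mA)$. This function is jointly convex, because $R$ is jointly convex and $m\mapsto mA$ is linear. The entries of $mA$ are at least $\alpha$, and $\log$ is $\alpha^{-1}$-Lipschitz on $[\alpha,1]$. Hence $c$ is continuous, and
\begin{equation}\label{eq:c}
0\le c(p,m)\le\log\frac1\alpha\le\frac1\alpha,\qquad |c(p,m)-c(p,m')|\le\frac{\|m-m'\|}{\alpha}.
\end{equation}

Let $\Omega_n\doteq\{x_0\}\times(\Delta^o)^{n-1}$, and let $P_n$ be the law of $(X_0,\ldots,X_{n-1})$. It charges every point of $\Omega_n$. From now on we view $X_0,\ldots,X_{n-1}$ and $L^1,\ldots,L^n$ as functions on $\Omega_n$. Let $Q$ be any probability measure on $\Omega_n$, and let $q_k$ be the conditional law under $Q$ of $X_k$ given $X_0,\ldots,X_{k-1}$. On the support of $Q$ we have $Q/P_n=\prod_{k=1}^{n-1}q_k(X_k)/(L^kA)(X_k)$. Taking logarithms and expectations gives the chain rule
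\begin{equation}\label{eq:chain}
R(Q\|P_n)=\sum_{k=1}^{n-1}E_Q\,c(q_k,L^k).
\end{equation}

\subsection{A Finite Dimensional Control Problem}

We now replace the random measures $q_k$ and $L^k$ in \eqref{eq:chain} by deterministic ones. For $p=(p_0,\ldots,p_{n-1})\in\clp^n$ and $m\in\clp$, define
\[
\bar p_k\doteq\frac1k\sum_{i=0}^{k-1}p_i,\qquad
J_n(p)\doteq\frac1n\sum_{k=1}^{n-1}c(p_k,\bar p_k),\qquad
I_n(m)\doteq\min\{J_n(p):\bar p_n=m\}.
\]
The minimum exists because $J_n$ is continuous and the constraint set is compact and contains $(m,\ldots,m)$.

\begin{lemma}\label{lem:approx}
For all $n\in\NN$ and $m\in\clp$, we have $|I(m)-I_n(m)|\le\veps_n\doteq(3+2\log n)/(\alpha n)$.
\end{lemma}

\begin{proof}
The solution of \eqref{eq:M} is $M(t)=e^t\big(m-\int_0^te^{-s}\eta(s)\,ds\big)$. If it stays in $\clp$, then $e^{-t}M(t)\to0$, and so $m=\int_0^\infty e^{-s}\eta(s)\,ds$. Conversely, this equality implies
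\begin{equation}\label{eq:avg}
M(t)=e^t\int_t^\infty e^{-s}\eta(s)\,ds\in\clp .
\end{equation}
Thus $\eta\in\clu(m)$ if and only if $\int_0^\infty e^{-s}\eta(s)\,ds=m$.

Let $s_k\doteq\log(n/k)$, with $s_0\doteq\infty$. The intervals $B_k\doteq[s_{k+1},s_k)$, $0\le k<n$, partition $\RR_+$, and each has mass $1/n$ under $e^{-s}ds$. To $\eta\in\clu$ associate the averages
\[
p_k\doteq n\int_{B_k}e^{-s}\eta(s)\,ds\in\clp,\qquad 0\le k<n.
\]
Then $\eta\in\clu(m)$ if and only if $\bar p_n=m$. In that case \eqref{eq:avg} gives $M(s_k)=\bar p_k$ for $1\le k\le n$, and \eqref{eq:M} shows that $M$ is $2$-Lipschitz. For $k\ge1$ the length of $B_k$ is $\log(1+1/k)\le1/k$, so $\|M(s)-\bar p_k\|\le2/k$ on $B_k$. Using the first bound in \eqref{eq:c} on $B_0$ and the second on the other intervals, we obtain
\[
\bigg|J(\eta)-\sum_{k=1}^{n-1}\int_{B_k}e^{-s}c(\eta(s),\bar p_k)\,ds\bigg|
\le\frac1{\alpha n}\bigg(1+\sum_{k=1}^{n-1}\frac2k\bigg)\le\veps_n .
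\]
By Jensen's inequality the sum on the left is at least $J_n(p)$, whence $I(m)\ge I_n(m)-\veps_n$. For the reverse inequality, take a minimizer $p$ for $I_n(m)$ and let $\eta=p_k$ on $B_k$. Then $\eta\in\clu(m)$ and the sum equals $J_n(p)$, whence $I(m)\le I_n(m)+\veps_n$.
\end{proof}

\section{Large Deviation Upper Bound}\label{sec:upper}

The upper bound comes from applying \eqref{eq:chain} to the chain conditioned on its final empirical measure.

\begin{theorem}\label{thm:upper}
For every Borel set $F\subseteq\clp$, $\ \limsup_{n\to\infty}n^{-1}\log P(L^n\in F)\le-\inf_FI$.
\end{theorem}

\begin{proof}
Suppose that $P(L^n=m)>0$. Let $Q\doteq P_n(\,\cdot\mid L^n=m)$, and let $p_k$ be the law of $X_k$ under $Q$, for $0\le k<n$. Then $E_Qq_k=p_k$ and $E_QL^k=\bar p_k$. In particular $\bar p_n=m$. By \eqref{eq:chain} and the joint convexity of $c$,
\begin{equation}\label{eq:local}
-\log P(L^n=m)=R(Q\|P_n)=\sum_{k=1}^{n-1}E_Q\,c(q_k,L^k)\ge\sum_{k=1}^{n-1}c(p_k,\bar p_k)\ge nI_n(m).
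\end{equation}
Since $L^n$ takes at most $(n+1)^d$ values, Lemma \ref{lem:approx} gives
\[
P(L^n\in F)\le(n+1)^d\exp\Big(-n\inf_FI+n\veps_n\Big).
\]
The result follows because $\veps_n\to0$.
\end{proof}

\section{Large Deviation Lower Bound}\label{sec:lower}

The lower bound comes from applying \eqref{eq:chain} to independent variables with optimally chosen marginals.

\begin{theorem}\label{thm:lower}
For every open set $G\subseteq\clp$, $\ \liminf_{n\to\infty}n^{-1}\log P(L^n\in G)\ge-\inf_GI$.
\end{theorem}

\begin{proof}
Fix $m\in G$. For each $n$ take a minimizer $p$ for $I_n(m)$, and let $Q_n\doteq\delta_{x_0}\otimes p_1\otimes\cdots\otimes p_{n-1}$. For $1\le k\le n$ write
\[
k(L^k-\bar p_k)=(\delta_{x_0}-p_0)+\sum_{i=1}^{k-1}(\delta_{X_i}-p_i).
\]
The first term is deterministic, with squared Euclidean norm at most $2$. Under $Q_n$ the other terms are independent and centered, with second moments $1-|p_i|_2^2\le1$. Hence $E_{Q_n}|L^k-\bar p_k|_2^2\le(k+1)/k^2\le2/k$, and by the Cauchy--Schwarz inequality
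\begin{equation}\label{eq:var}
E_{Q_n}\|L^k-\bar p_k\|\le\sqrt{2d/k}.
\end{equation}
Since $\bar p_n=m$ and $G$ is open, the case $k=n$ and Markov's inequality show that $a_n\doteq Q_n(L^n\in G)\to1$. Next, $q_k=p_k$ under $Q_n$, so \eqref{eq:chain}, \eqref{eq:c} and \eqref{eq:var} give
\begin{equation}\label{eq:cost}
R(Q_n\|P_n)=\sum_{k=1}^{n-1}E_{Q_n}c(p_k,L^k)\le nI_n(m)+\frac1\alpha\sum_{k=1}^{n-1}\sqrt{\frac{2d}k}\le nI_n(m)+\frac{\sqrt{8dn}}{\alpha}.
\end{equation}
Finally, let $b_n\doteq P(L^n\in G)$. The log-sum inequality on $\{L^n\in G\}$ and on its complement yields
\[
R(Q_n\|P_n)\ge a_n\log\frac{a_n}{b_n}+(1-a_n)\log\frac{1-a_n}{1-b_n}\ge-a_n\log b_n-\log2 .
\]
Combining this with \eqref{eq:cost}, $a_n\to1$ and $I_n(m)\to I(m)$, we get $\liminf_n n^{-1}\log b_n\ge-I(m)$. It remains to take the supremum over $m\in G$.
\end{proof}

\section{Compactness of Level Sets}\label{sec:level}

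For any $r\ge0$, the set $\{I_n\le r\}$ is the image of the compact set $\{J_n\le r\}\subseteq\clp^n$ under the continuous map $p\mapsto\bar p_n$, and so it is compact. By Lemma \ref{lem:approx} and the fact that $\veps_n\to0$,
\[
\{I\le r\}=\bigcap_{n\ge1}\{I_n\le r+\veps_n\}.
\]
Hence $\{I\le r\}$ is compact, and the proof of Theorem \ref{thm:main} is complete.\hfill$\square$

\begin{remark}
In \eqref{eq:local} one may condition on $\{L^n\in C\}$ for any convex set $C\subseteq\clp$ for which this event has positive probability, since then $\bar p_n=E_QL^n\in C$. This gives, for every convex $C$ and every $n$,
\[
P(L^n\in C)\le\exp\Big(-n\inf_CI_n\Big)\le e^{3/\alpha}\,n^{2/\alpha}\exp\Big(-n\inf_CI\Big),
\]
which is a reinforced analogue of Csisz\'ar's finite-sample inequality \cite{Cs}.
\end{remark}

\end{document}
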